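# The Decidability Border of Hyperproperties for Recursive Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model checking pushdown systems against hyperproperties is undecidable, and the existing decidable logics compare only executions whose stacks are aligned. We determine what can be decided without any alignment. For every quantifier prefix and every ω-regular temporal skeleton, we characterise by effective algebraic conditions whether model checking is decidable. The classification covers HyperLTL and the asynchronous logic mumbling $H_\mu$ with unique mumbling. Exactly six patterns of decidable prefixes occur, and every undecidable case is already caused by two of its quantifiers.

## 1 Introduction

Hyperproperties [5] relate several executions of a system, as information flow policies do. Logics such as HyperLTL [4] specify them by quantifying over traces. For recursive programs, each quantified trace comes with its own call stack, and two stacks suffice to simulate a Turing machine. Accordingly, HyperLTL model checking is undecidable for pushdown systems, already with two existential quantifiers [20].

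Decidability has so far been obtained by tying the stacks together. Gutsfeld, Müller-Olm and Ohrem [11] introduce the asynchronous logic mumbling $H_\mu$ and decide it for *well-aligned* modalities. Bajwa et al. [2] compare only executions with the same stack access pattern. Both approaches approximate the intended property once the stacks drift apart, for instance when the recursion depth depends on a secret. This leaves open which hyperproperties of recursive programs can be decided exactly.

In this paper, we answer the question in the style of the classical decision problem. We group formulae by their quantifier prefix and by their *skeleton*, the temporal structure that remains when Boolean combinations of single-trace tests are replaced by variables. We then classify all combinations of a prefix and a skeleton. Some grouping is unavoidable, since individual formulae admit no effective classification (Proposition 6.3).

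There turn out to be only two sources of undecidability. A skeleton may be able to compare two traces letter by letter over an unbounded stretch. Under a quantifier alternation, it may also be able to combine observations made at two distant positions. The main work is to show that model checking is decidable whenever neither happens, even though the remaining formulae may depend on unboundedly many positions of several unaligned traces. In summary:

- We define two effective conditions on skeletons and state the classification (Section 3).
- We settle the alternation-free case. Every fixed formula in a decidable class can be checked in polynomial space (Section 4).
- We settle the prefixes $\forall\exists^*$ and $\exists\forall^*$ by showing that the inner quantifiers can be eliminated in favour of an ω-regular condition (Section 5).
- We show that all other prefixes admit only skeletons that inspect a fixed number of initial positions, which completes the classification (Section 6).

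## 2 Preliminaries

**Pushdown systems and formulae.** We follow [11]. A *fair pushdown system* (fair PDS) has finitely many labelled control locations, a Büchi condition, and transitions that push a symbol, pop a symbol or leave the stack unchanged.

Formulae have the form $Q_1\pi_1\dots Q_n\pi_n.\,\psi$. The body $\psi$ is built from tests $[\delta]_{\pi_i}$, Boolean connectives, fixpoints and a next operator $\bigcirc^\Delta$. A test evaluates a trace formula $\delta$, possibly with call and return modalities, on one trace. The operator $\bigcirc^\Delta$ moves each $\pi_i$ to its next position satisfying the trace formula $\Delta(\pi_i)$, or by one step if there is none.

Each formula uses a single $\Delta$ (*unique mumbling*), since otherwise even finite systems are undecidable [11]. We never use the well-aligned variant of $\bigcirc^\Delta$. A formula is *synchronous* if $\Delta(\pi_i)=\mathit{true}$ for all $i$. HyperLTL consists of the synchronous formulae with atomic tests and LTL operators.

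**Context-free languages.** The languages of Büchi pushdown automata are called *ω-context-free*. They are effectively the finite unions of sets $UV^\omega$, where $U$ and $V$ are non-empty context-free languages and $\varepsilon\notin V$ [6]. They are effectively closed under Büchi transductions with infinite output, and their emptiness is decidable. Parikh images of context-free languages are effectively semilinear [17]. A *bounded expression* is a language $w_1^*\cdots w_c^*$.

**Proposition 2.1** ([10]). *For every context-free language $L$, one can compute a bounded expression $B$ such that $L\cap B$ and $L$ have the same Parikh image.*

**Syntactic semigroups.** Let $K\subseteq A^\omega$ be ω-regular. For $s,t\in A^+$, write $s\le t$ if for all $x,y\in A^*$ and $z\in A^+$,

$$xsyz^\omega\in K\Rightarrow xtyz^\omega\in K\qquad\text{and}\qquad x(sy)^\omega\in K\Rightarrow x(ty)^\omega\in K .$$

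This preorder is compatible with concatenation. Its quotient is a finite, computable ordered semigroup, the *syntactic ordered semigroup* of $K$ [1, 18].

Let $h$ be the quotient map, and let $d\ge1$ be least with $h(A^d)=h(A^{2d})$. From now on, $S$ is the syntactic ordered semigroup of $K$ *read as a language over the alphabet $A^d$*. By the choice of $d$, every element of $S$ is the class of a single letter of $A^d$. We therefore regard $K$ as a subset of $S^\omega$. The complement $\overline K$ has the same semigroup with the order reversed.

We write $[w]$ for the product of a finite word $w$ over $S$, and $S^1$ for $S$ with a new identity. We fix $N\ge1$ such that all $s^N$ are idempotent, and put $r=|S|+1$. The following facts are standard [18].

- **(F1)** Membership in $K$ is preserved when disjoint factors, possibly infinitely many, are replaced by factors with equal or larger products.
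- **(F2)** Every infinite word splits into factors with products $x,g,g,\dots$, where $g$ is idempotent. The cuts can be taken from any given infinite set of positions.
- **(F3)** Every word $\alpha\in S^r$ splits as $\alpha_1\alpha_2$ with $\alpha_1$ non-empty and $[\alpha_1]e=[\alpha_1]$ for some idempotent $e$.

## 3 Skeletons

### 3.1 Definitions and Main Result

**Definition 3.1 (Skeleton).** A *skeleton* is a closed linear-time μ-calculus formula over variables $p_1,\dots,p_m$. We identify it with its ω-regular language $K$ over $A=2^{\{p_1,\dots,p_m\}}$. An *instance* is obtained by replacing each variable with a Boolean combination of tests and the next operator with $\bigcirc^\Delta$. For a quantifier prefix $Q$, the problem $\mathrm{MC}(Q,K)$ asks whether a given fair PDS satisfies $Q.\psi$ for a given instance $\psi$.

Every body is an instance of a skeleton. Temporal operators inside tests do not count towards the skeleton and are never restricted.

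**Definition 3.2.** $K$ is *absorbing* if
$$e\le(ese)^N\quad\text{for all idempotents } e\in S\text{ and all } s\in S.$$
It is *one-point* if it is absorbing and, for all $x,s,s',t,t'\in S$ and all idempotents $e,f,g\in S$,
$$x\,e\,s\,f\,t\,g^\omega\notin K\ \text{ and }\ x\,e\,s'f\,t'g^\omega\notin K\quad\Longrightarrow\quad x\,e\,s\,f\,t'g^\omega\notin K.\tag{X}$$

Intuitively, absorption says that a repetitive stretch of an accepted word tolerates any disturbance that is repeated $N$ times. Condition (X) says that two distant positions cannot cooperate to make a word accepted. Both conditions are decidable. By (F1), an absorbing $K$ satisfies
$$xe^\omega\in K\ \Longrightarrow\ x(es)^\omega\in K\qquad\text{for idempotent } e \text{ and all } x,s. \tag{1}$$

**Theorem 3.3 (Classification).** *Let $Q$ consist of at least two quantifiers. Then $\mathrm{MC}(Q,K)$ is decidable if and only if one of the following holds:*

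1. *$Q\in\exists^*$ and $K$ is absorbing, or $Q\in\forall^*$ and $\overline K$ is absorbing;*
2. *$Q\in\forall\exists^*$ and $K$ is one-point, or $Q\in\exists\forall^*$ and $\overline K$ is one-point;*
3. *both $K$ and $\overline K$ are absorbing.*

*The algorithms are uniform in $Q$ and $K$. In every other case, model checking is undecidable for one fixed synchronous instance with atomic tests.*

A single quantifier gives ordinary pushdown model checking, which is always decidable.

### 3.2 Example Properties

Theorem 3.3 leaves six possibilities for a skeleton, and all of them occur.

| Skeleton | Decidable prefixes of length at least two |
|---|---|
| $p\lor\bigcirc q$ | all |
| $\mathcal Fp$, $\ \mathcal{GF}p$ | $\exists^*$ and $\forall\exists^*$ |
| $\mathcal Gp$, $\ p\to\mathcal Gq$, $\ \mathcal{FG}p$ | $\forall^*$ and $\exists\forall^*$ |
| $\mathcal Fp\land\mathcal Fq$ | $\exists^*$ |
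| $\mathcal G(p\to\mathcal Gq)$, "an even number of $p$'s precedes each $q$" | $\forall^*$ |
| $p\,\mathcal U q$, $\ \mathcal G(p\to\mathcal Fq)$, $\ \mathcal Gp\to\mathcal Gq$ | none |

To check absorption in such examples, represent $e$ by a high power $w^k$ of a block $w$. Consider a formula built from literals with $\land,\lor,\bigcirc,\mathcal F$ and $\mathcal{GF}$. On an ultimately periodic word, its truth is certified by boundedly many short windows, some of which recur periodically. For large $k$, some cut between two copies of $w$ meets no window, and anything can be inserted there. So all these formulae are absorbing. The inserted factor can be chosen to be an arbitrary high power, so certificates may also count modulo a number, or multiply in a finite group, between their windows.

The asynchronous observational determinism of [11] has prefix $\forall\forall$ and skeleton $p\to\mathcal Gq$. It can therefore be decided without alignment. So can the requirement that any two traces differ in an even number of observations before each common checkpoint. This property is not determined by the Parikh images of the traces. In contrast, policies of the form "equal input streams yield equal output streams" have the skeleton $\mathcal Gp\to\mathcal Gq$, which is undecidable under every prefix of length at least two.

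### 3.3 From Formulae to Languages

The *language problem* for $Q=Q_1\dots Q_n$ and $K$ takes ω-context-free languages $L_i\subseteq\Sigma_i^\omega$ and a map $\beta\colon\Sigma_1\times\dots\times\Sigma_n\to S$, which is applied letterwise to tuples of words. It asks whether
$$Q_1v_1\in L_1\ \dots\ Q_nv_n\in L_n.\quad\beta(v_1,\dots,v_n)\in K .$$

**Lemma 3.4.**

*(a) $\mathrm{MC}(Q,K)$ reduces uniformly to the language problem.*

*(b) Let $K$ be neither empty nor universal, and fix $\beta$. There is a synchronous instance $\psi$ with atomic tests such that the language problem for $\beta$, with each $L_i$ the non-empty set of label sequences of a fair PDS, reduces to model checking $Q.\psi$.*

*Proof.* (a) By [11, Section 4.1], we may assume that tests and jump criteria are atomic. The body only inspects positions reached by iterating $\bigcirc^\Delta$. A Büchi transducer deletes the positions skipped by $\Delta(\pi_i)$ and groups the remaining letters into blocks of length $d$. Let $L_i$ be the image of the trace set. The map $\beta$ evaluates the substituted Boolean combinations on a tuple of blocks and returns the class of the result.

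(b) Stretch each step of the $i$-th system to $d$ steps. Label every location with the index $i$, the current letter, the offset in the block and a flag for the first block. Take the disjoint union of these systems.

We define the values of $p_1,\dots,p_m$ as functions of the current labels, which yields $\psi$. If every $\pi_i$ carries the index $i$, they spell out fixed representatives in $A^d$ of the values of $\beta$. Otherwise, let $j$ be least such that $\pi_j$ has a wrong index. They then spell out a fixed word $yz^\omega$ with $y,z\in A^d$, chosen outside $K$ if $Q_j=\exists$ and inside $K$ if $Q_j=\forall$. Such words exist by (F2). This relativises the $i$-th quantifier to $L_i$. ∎

Since $\beta$ may ignore arguments, a lower bound for a prefix extends to all prefixes containing it as a subsequence. Negation exchanges $\exists$ with $\forall$ and $K$ with $\overline K$, so we treat only one case of each dual pair.

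## 4 Model Checking without Alternation

We begin by showing that absorption is necessary.

**Theorem 4.1.** *If $K$ is not absorbing, then $\mathrm{MC}(\exists\exists,K)$ and $\mathrm{MC}(\forall\exists,K)$ are undecidable, each for a fixed instance.*

*Proof.* Let $e\not\le f$, where $e$ is idempotent and $f=(ese)^N$. Then $ef=fe=ff=f$. There are $x,y\in S^1$ and $z\in S$ such that either

- $xeyz^\omega\in K$ and $xfyz^\omega\notin K$, or
- $x(ey)^\omega\in K$ and $x(fy)^\omega\notin K$.

For non-empty $C,D\subseteq\{0,1\}^+$, let $L_1=x\,\#C\#\,y\,z^\omega$ in the first case and $L_1=x(\#C\#\,y)^\omega$ in the second. Here $x,y,z$ are single letters, omitted if equal to the identity. Let $L_2=(\#^+D)^\omega$. Put $\beta(a,b)=a$ for $a\in S$. For $a\in\{0,1,\#\}$, put $\beta(a,b)=e$ if $a=b$ and $\beta(a,b)=f$ otherwise.

A factor $\#w\#$ of the first word contributes $e$ if the second word agrees with it, which requires $w\in D$. Otherwise it contributes $f$. Hence a word of $L_1$ that uses only words of $D$ has a partner with image in $K$, and one that uses no word of $D$ has none.

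So the $\exists\exists$ statement holds iff $C\cap D\ne\emptyset$. For $C=\{0,1\}^+$, the $\forall\exists$ statement holds iff $D=\{0,1\}^+$. Both questions are undecidable. For the first, take the two list languages of a Post correspondence instance, coded in binary. For the second, take the union of their complements. Pushdown systems generate these languages at one letter per step, so Lemma 3.4(b) applies. ∎

For the rest of this section, $K$ is absorbing and $Q=\exists^n$. Existential quantifiers distribute over unions, so we may assume $L_i=U_iV_i^\omega$.

### 4.1 Finite Witnesses

The traces need not finish their $V_i$-factors at common positions. Absorption makes this irrelevant. Let
$$\mathit{Acc}=\{(x,y)\in S^2\mid x(ys)^\omega\in K\text{ for all }s\in S\}.$$
By (F1), this set is upward closed. Let $P_i$ be the context-free language of all words $a'a''\#b$ such that $a'\in U_i$ and $a''b$ is a prefix of a word in $V_i^+$. A *witness* is a tuple of words $a_i\#b_i\in P_i$ such that all $a_i$ have the same positive length, all $b_i$ have the same positive length, and
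$$\big([\beta(a_1,\dots,a_n)],\,[\beta(b_1,\dots,b_n)]\big)\in\mathit{Acc}.$$

**Lemma 4.2.** *There are $v_i\in L_i$ with $\beta(v_1,\dots,v_n)\in K$ iff there is a witness.*

*Proof.* Given the $v_i$, split their image by (F2) into factors with products $x,e,e,\dots$, where the first factor covers all the $U_i$-parts. By (1), $(x,e)\in\mathit{Acc}$. So the first two factors give a witness.

Conversely, let the words $a_i'a_i''\#b_i$ form a witness with products $(x,y)$. Extend $a_i''b_i$ to some $c_i\in V_i^+$ and put $v_i=a_i'c_i^\omega$. From position $|a_1|$ on, all $v_i$ are periodic, with a common period that we may take larger than $|b_1|$. Their image thus has the form $x(ys)^\omega$ and lies in $K$. ∎

### 4.2 Shortcuts

Next we show that, apart from a constant number of cuts, only the lengths of the pieces of a derivation matter.

Take a grammar for $P_i$ in Chomsky normal form. A *context* is a derivation $X\Rightarrow^*\ell Y\ell'$ in which $\ell,\ell'$ are terminal words without $\#$. Its *shape* is $(X,Y,|\ell|,|\ell'|)$. A *choice of shortcuts* selects an arbitrary context of each shape and adds it to the grammar as a rule $X\to\ell Y\ell'$. This adds infinitely many rules in general, but does not change the language.

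**Lemma 4.3.** *There is a number $H$, computable from $S$, with the following property. For every witness, every $i$ and every choice of shortcuts, the $i$-th component can be replaced so that the tuple remains a witness, its lengths are unchanged, and the new component has a derivation tree of height at most $H$ using shortcuts.*

*Proof.* Among all derivation trees of admissible replacements, take one with the fewest inner nodes, and consider a path in it. The nodes above $\#$ form an initial segment of the path. So on a stretch covering half of the path, either all nodes are above $\#$ or none is. The part of the tree between any two nodes of this stretch is a context. Keep every second node of the stretch.

For two kept nodes with context $\ell Y\ell'$ between them, define a colour $(e,t,e',t')\in(S^1)^4$. Here $e$ and $e'$ are the products of the $\beta$-image of the witness on the positions of $\ell$ and $\ell'$. The elements $t$ and $t'$ are the products on the same positions after the context has been replaced by the shortcut of its shape.

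If the path is longer than a suitable $H$, Ramsey's theorem gives $2N+2$ kept nodes all of whose pairs have the same colour. Then $e$ and $e'$ are idempotent. The nodes delimit $2N+1$ nested contexts. Replace the second, the fourth, and so on, by their shortcuts.

The left parts of these contexts cover an interval of $a_i$ or of $b_i$. If the interval is non-empty, its product changes from $e$ to
$$(et)^Ne=(ete)^N\ge e .$$
The same holds for the right parts, with $e'$ and $t'$. No other position changes. As $\mathit{Acc}$ is upward closed, we still have a witness. Each replaced context had at least two inner nodes, which contradicts minimality. ∎

**Theorem 4.4.** *If $K$ is absorbing, then $\mathrm{MC}(\exists^n,K)$ is decidable for every $n$.*

*Proof.* For all nonterminals $X,Y$, apply Proposition 2.1 to the language of words $\ell\,\overline{\ell'}$ arising from contexts $X\Rightarrow^*\ell Y\ell'$, where the bar denotes a disjoint copy of the alphabet. We can then choose all shortcuts so that $\ell$ and $\ell'$ are factors of words in computable bounded expressions. The set of such factors is itself contained in a computable bounded expression $B$.

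A tree of height at most $H$ has fewer than $2^H$ inner nodes. Its yield is therefore a product of at most $2^{H+1}$ letters and words from $B$, and so it lies in a computable bounded expression $B_i=w_{i,1}^*\cdots w_{i,c}^*$. Applying Lemma 4.3 to the components one after another shows that if a witness exists, then one exists in $B_1\times\dots\times B_n$.

The exponent vectors that describe words of $P_i\cap B_i$ form an effectively semilinear set. The same is true of the tuples of exponent vectors whose words satisfy the length and product conditions of a witness. Indeed, a finite automaton can read the $n$ words in parallel, check these conditions and guess the factorisations, and Parikh's theorem applies to its runs. It remains to intersect semilinear sets. Lemmas 3.4(a) and 4.2 complete the proof. ∎

Choosing the shortcuts more carefully gives a complexity bound, which is proved in Appendix A.

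**Theorem 4.5.** *For every fixed formula with prefix $\exists^n$ and an absorbing skeleton, fair pushdown model checking is in $\mathsf{PSPACE}$.*

## 5 Model Checking with Alternation

Under an alternation, an existential trace can test a universal trace at many different pairs of positions. This is the second source of undecidability.

**Theorem 5.1.** *If $K$ violates (X), then $\mathrm{MC}(\forall\exists,K)$ is undecidable for a fixed instance.*

*Proof.* Let $xesftg^\omega$ and $xes'ft'g^\omega$ lie outside $K$, while $xesft'g^\omega\in K$. The universal word $u$ will be over $\{0,1\}$. The existential words have the form
$$x\,e^i\,\langle1,b\rangle\,f^j\,\langle2,b\rangle\,g^\omega\qquad(i,j\ge1,\ b\in\{0,1\}),$$
and we call the letters $\langle1,b\rangle$ and $\langle2,b\rangle$ *probes*. The map $\beta$ copies the letters from $S$. It sends $\langle1,b\rangle$ to $s$ if the current letter of $u$ is $b$, and to $s'$ otherwise. Likewise, it sends $\langle2,b\rangle$ to $t$ or $t'$.

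If $u$ has equal bits at the two probes, the image is outside $K$ for both values of $b$. If the bits differ, taking $b$ to be the first bit gives an image in $K$.

Now let $T$ be a set of Wang tiles, each coded by four colours of $m$ bits. Let $L_1=T^\omega$, with the tiles of a word numbered from $0$. For any $k\ge1$, the words of $L_2$ may probe

- corresponding bits of the east colour of tile $k$ and the west colour of tile $2k$, or
- corresponding bits of the north colour of tile $k$ and the south colour of tile $3k$.

A fair PDS generates $L_2$ by counting $k$ on its stack.

The $\forall\exists$ statement fails iff some sequence of tiles satisfies all these equalities. Such a sequence tiles the quadrant by putting tile number $2^a3^b$ at $(a,b)$. Conversely, a tiling gives such a sequence by using the tile at $(a,b)$ for all numbers $2^a3^bc$ with $c$ coprime to $6$. Tileability is undecidable [3], and $\beta$ does not depend on $T$. ∎

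For the rest of this section, $K$ is one-point.

### 5.1 A Normal Form

We show that membership in $K$ is certified by an initial window, one further window and a recurring factor.

For $\iota\in S^{2r}$ and $\mu\in S^{r+1}$, say that a word *matches* $(\iota,\mu)$ if it begins with $\iota$ and contains $\mu$ starting at some position $\ge r$, where positions are counted from $0$. Say that a set $I\subseteq S$ *recurs* in a word if the word has infinitely many disjoint factors with products in $I$.

Let $I_{\iota,\mu}$ be the set of all $y\in S$ such that $K$ contains every word that matches $(\iota,\mu)$ and in which $\{y\}$ recurs. This set is computable, since its definition is an inclusion of ω-regular languages. It is also an ideal of $S$. Indeed, by (F1), all sufficiently late factors with product $syt$ can be replaced by the word $s\,y\,t$.

**Lemma 5.2.** *A word $w$ is in $K$ iff it matches some $(\iota,\mu)$ such that $I_{\iota,\mu}$ recurs in $w$.*

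*Proof.* The "if" direction holds by definition. Let $w\in K$, let $\iota$ be its prefix of length $2r$, and split $w$ into factors with products $x,g,g,\dots$. Suppose that $g\notin I_{\iota,\mu}$ for every $\mu$ such that $w$ matches $(\iota,\mu)$. Call a finite word $z$ *bad* if it begins with $\iota$ and $zg^\omega\notin K$.

For each such $\mu$, there is a word outside $K$ that matches $(\iota,\mu)$ and in which $\{g\}$ recurs. Apply (F2) to it, cutting at the starts of late factors with product $g$. We obtain a finite word $z_\mu$ that matches $(\iota,\mu)$, and an element $y=gy$ with $z_\mu y^\omega\notin K$. By (1), $z_\mu$ is bad.

We claim that every prefix of $w$ extends to a bad word. For length at most $2r$, any $z_\mu$ will do. Suppose that a bad word $z$ extends the prefix of length $k\ge2r$. Let $\alpha$ and $\sigma$ be the first and the last $r$ letters of this prefix, let $a$ be the next letter of $w$, and put $\mu=\sigma a$. Then
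$$z=\alpha\,s_1\,\sigma\,t_1\qquad\text{and}\qquad z_\mu=\alpha\,s_2\,\sigma a\,t_2$$
for some words $s_1,s_2,t_1,t_2$, where $\alpha s_1\sigma$ is the prefix of length $k$.

By (F3), we can insert an idempotent $e$ into $\alpha$ and an idempotent $f$ into $\sigma$ without changing any products. Then $zg^\omega$ and $z_\mu g^\omega$ have the form of the two premises of (X). Its conclusion says that $\alpha s_1\sigma a\,t_2$ is bad, which proves the claim.

Apply the claim to the first two factors of $w$. This gives $xgsg^\omega\notin K$ for some $s\in S$. Now use (X) with all three idempotents equal to $g$. The pairs $(g,s)$ and $(s,g)$ in the two variable places both give words outside $K$, and hence so does $(g,g)$. Thus $xg^\omega\notin K$, contradicting $w\in K$. ∎

### 5.2 Eliminating the Existential Quantifiers

The recurring factor in Lemma 5.2 can be arbitrarily long, for example when the skeleton counts modulo a number. The next lemma shows that bounded recursion nevertheless suffices to produce it. The proof is in Appendix B.

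**Lemma 5.3.** *Let $I$ be an ideal of $S$, and let $V\subseteq\Sigma^+$ be non-empty and context-free. One can compute a finite set $V'\subseteq V^+$ such that the following holds for every alphabet $\Gamma$, every $\beta\colon\Gamma\times\Sigma\to S$ and every $u\in\Gamma^\omega$. If $I$ recurs in $\beta(u,v)$ for some $v\in V^\omega$, then it recurs in $\beta(u,v')$ for some $v'\in V'^{\,\omega}$.*

**Theorem 5.4.** *If $K$ is one-point, then the set*
$$E=\{u\mid\beta(u,v_2,\dots,v_n)\in K\text{ for some }v_2\in L_2,\dots,v_n\in L_n\}$$
*is effectively ω-regular. Consequently, $\mathrm{MC}(\forall\exists^{n-1},K)$ is decidable.*

*Proof.* By passing to finite unions, we may assume that $L_i=U_iV_i^\omega$ for $i\ge2$, and that all lengths in $U_i$ are congruent to one number $c_i$ modulo $\gamma_i$, the greatest common divisor of the lengths in $V_i$. Put
$$T_i=\{yv\mid y\in\Sigma_i^*,\ |y|\equiv c_i \ (\mathrm{mod}\ \gamma_i),\ v\in V_i^\omega\}\supseteq L_i .$$

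Every large multiple of $\gamma_i$ is the length of a word in $V_i^*$. So for $v\in L_i$ and $v'\in T_i$, some word of $L_i$ agrees with $v$ on any prescribed prefix and with $v'$ from some point on. By Lemma 5.2, therefore, $u\in E$ iff for some $(\iota,\mu)$ both of the following hold:

- **(A)** $\beta(u,v_2,\dots,v_n)$ matches $(\iota,\mu)$ for some $v_i\in L_i$;
- **(B)** $I_{\iota,\mu}$ recurs in $\beta(u,v_2,\dots,v_n)$ for some $v_i\in T_i$.

For (A), fix $\alpha\in\Sigma_i^{2r}$ and $\nu\in\Sigma_i^{r+1}$. Consider the positions $k\ge r$ at which $\nu$ occurs in some word of $L_i$ beginning with $\alpha$. They form the length set of a context-free language, so they form a computable ultimately periodic set. The $v_i$ are chosen independently of each other. Hence (A) is a finite disjunction of conditions stating that $u$ has a given prefix and contains a given window at a position from an ultimately periodic set. This is ω-regular.

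For (B), apply Lemma 5.3 to $i=2,\dots,n$ in turn. Each time, drop the prefix $y$ and treat $u$ and the other components as one fixed word. This replaces every $V_i^\omega$ in the definition of $T_i$ by $V_i'^{\,\omega}$ without changing (B). The resulting sets are ω-regular, and so is (B).

Finally, the $\forall\exists^{n-1}$ statement holds iff the ω-context-free language $L_1\setminus E$ is empty. ∎

## 6 The Classification

It remains to deal with all other prefixes.

**Lemma 6.1.** *If $K$ and $\overline K$ are both absorbing, then membership in $K$ depends only on the first $r$ letters of a word over $S$.*

*Proof.* The orders for $K$ and $\overline K$ are opposite, so $e=(ese)^N$ for all idempotents $e$ and all $s$. By (F2) and (F3), any word $w$ can be regrouped as $xesg^\omega$, where $x$ and the idempotent $e$ depend only on its first $r$ letters, and $g$ is idempotent.

Put $c=esge$. Then $g=(geg)^N$ and $(ege)^N=e=c^N$. By (F1), either all or none of the words
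$$xesg^\omega,\qquad xes(geg)^\omega,\qquad xc(ege)^\omega,\qquad xc\,c^\omega,\qquad xe^\omega$$
belong to $K$. ∎

*Proof of Theorem 3.3.* Cases 1 and 2 are decidable by Theorems 4.4 and 5.4 and their duals. In case 3, Lemma 6.1 reduces the language problem to the finite, computable sets of length-$r$ prefixes of the $L_i$. All these constructions are uniform in $Q$ and $K$.

Suppose that none of the three cases applies. By duality, we may assume $Q_n=\exists$.

- If $Q\in\exists^*$, then $K$ is not absorbing, and Theorem 4.1 applies.
- If $Q\in\forall\exists^*$, then $K$ is not one-point, and Theorem 4.1 or Theorem 5.1 applies.
- Otherwise $Q_j=\forall$ for some $1<j<n$. If $K$ is not absorbing, apply Theorem 4.1 to $Q_jQ_n=\forall\exists$. If $\overline K$ is not absorbing, apply its dual to $Q_1Q_j\in\{\forall\forall,\exists\forall\}$.

In each case, Lemma 3.4(b) yields a fixed synchronous instance with atomic tests. ∎

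Each lower bound used only two quantifiers, and the upper bounds are uniform. This gives the following consequences.

**Corollary 6.2.** *$\mathrm{MC}(Q,K)$ is decidable iff $\mathrm{MC}(Q',K)$ is decidable for every subsequence $Q'$ of $Q$ of length two. Among all unions of prefix-skeleton classes, there is a largest one with a decidable model checking problem.*

An undecidable class can contain decidable instances, as tautologies show. Refining the classification all the way to individual formulae is not possible effectively.

**Proposition 6.3.** *It is undecidable whether fair pushdown model checking is decidable for a given HyperLTL formula.*

*Proof.* We use a standard encoding of computations by trace sets (compare [9]). For a Turing machine $M$, let $\chi_M$ state the following:

- every trace carries a configuration of $M$ and, on a second track, a word $1^k0^\omega$;
- some trace carries the initial configuration;
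- for every trace with a non-halting configuration, some trace carries the successor configuration and a smaller $k$.

Let $\varphi$ be a fixed undecidable HyperLTL formula over fresh propositions. If $M$ does not halt, then $\chi_M\land\varphi$ has no models, and its model checking problem is trivial. If $M$ halts, then some finite Kripke structure satisfies $\chi_M$. Taking products with this structure reduces model checking of $\varphi$ to that of $\chi_M\land\varphi$. ∎

## 7 Related Work

Pommellet and Touili [20] prove that HyperLTL model checking is undecidable for pushdown systems and develop approximations. The logics of Gutsfeld et al. [11] and Bajwa et al. [2] allow arbitrary skeletons and prefixes but require aligned stacks. Theorem 3.3 identifies the classes for which some such restriction is unavoidable. We take the logic and the treatment of tests and jump criteria from [11]. Kuske, Winter and Zimmermann [13] determine a decidability border for the converse setting, in which the system is finite and the specification has a stack.

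The closest earlier classification we know of is due to Kahlon and Gupta [12]. They study LTL fragments for interleaved pushdown systems, and the contrast between eventualities and invariants already appears there. Our result concerns traces compared in lockstep, permits quantifier alternation and classifies every ω-regular skeleton. Mascle and Zimmermann [15] study HyperLTL satisfiability under restrictions on the prefix and the temporal structure. Tesson and Thérien [21] classify regular languages algebraically by their two-party communication complexity, which is similar in spirit.

Several ingredients have known precursors. Absorption is a local form of the inequality $1\le s^\omega$, which characterises the polynomial closure of the group languages [19]. The cancellation argument in Appendix B reflects the familiar fact that such monoids are block groups. Condition (X) is modelled on the characterisation of strictly locally testable languages by de Luca and Restivo [7]. Ganty, Majumdar and Monmege [10] use bounded languages to underapproximate programs with several stacks. Lemma 4.3 shows that, for absorbing skeletons, a computable underapproximation of this kind is exact.

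## 8 Conclusion

We classified all combinations of a quantifier prefix and an ω-regular skeleton by the decidability of pushdown model checking, with no assumption on the stacks. Two effective conditions describe the whole border, for synchronous and asynchronous formulae alike. The decidable classes can be verified exactly, and each remaining class contains a fixed formula for which no exact algorithm exists.

We have not determined the precise complexity of the decidable classes. It also remains open whether the alternation-free case has an effective classification at the level of individual formulae, which Proposition 6.3 does not exclude.

## A Appendix to Section 4: Proof of Theorem 4.5

For a fixed formula, there are polynomially many tuples $(P_1,\dots,P_n)$ to consider, and their grammars are computable in polynomial time. Call a number *small* if it has polynomially many bits.

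**Witnesses of small length exist.** In a context, annotate each nonterminal as lying to the left of, to the right of, or above the hole $Y$. As in the usual proof of Parikh's theorem, repeatedly remove pumps $Z\Rightarrow^*yZy'$ of small size, until a context of small size with the same annotated nonterminals remains. Each pump contributes a small vector to $(|\ell|,|\ell'|)$.

A non-negative integer combination of small vectors in $\mathbb N^2$ is already a combination of polynomially many of them [8]. So every shape has a shortcut consisting of a small context in which polynomially many small pumps are iterated, each at a single node. By Lemma 4.3, if there is a witness, then there is one whose components have the form
$$x_0\,y_1^{k_1}x_1\cdots y_c^{k_c}x_c ,$$
where $c$ is polynomial, the $y_j$ are non-empty, and all $x_j$ and $y_j$ have small length. Each exponent is the iteration number of a pump, and changing these numbers keeps the word in $P_i$.

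Cut all components into segments, at $\#$ and wherever some component has a border between an $x_j$ and a power. Let $M$ be a small multiple of $N\prod|y_j|$ that exceeds all $|x_j|$, where the product ranges over all components. Impose the following linear constraints on new iteration numbers and segment lengths:

- each $x_j$ and each power consists of the same segments as before;
- a segment shorter than $M$ keeps its length;
- any other segment keeps its length modulo $M$ and has length at least $M$.

In every solution, each segment starts at the same offset of its $x_j$, or in the same phase of its power. So short segments keep their contents. A long segment lies inside a power in every component, so its $\beta$-image has period $M/N$. Adding or removing $N$ periods does not change its product as long as $N$ periods remain. Hence every solution gives a witness. The system is solvable and has polynomial size, so it has a small solution [16].

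**Such witnesses can be found in polynomial space.** A derivation tree or context with more than a constant number of terminals splits into a constant number of trees and contexts, each with at most two thirds of the terminals [14]. So a recursion of polynomial depth decides whether a shape with small lengths is realised by a context. Always taking the first successful split defines a choice of shortcuts in which any given letter can be computed in polynomial space.

Lemma 4.3 applies to this choice as well, and it preserves lengths. The algorithm guesses $n$ trees of height at most $H$, with the lengths in their shapes written in binary. It checks the length conditions and computes the two products letter by letter. Savitch's theorem gives the claim. ∎

## B Appendix to Section 5: Proof of Lemma 5.3

**Construction of $V'$.** Let $\gamma$ be the greatest common divisor of the lengths in $V$. Fix $v_0\in V^+$ with $|v_0|\ge r$, and put $W=V^+v_0$. The lengths in $W$ also have greatest common divisor $\gamma$.

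Take a reduced grammar for $W$ in Chomsky normal form, with start symbol $X_0$ and $\nu$ nonterminals. By the usual product with a finite automaton, we may assume the following. Whenever $X_0\Rightarrow^*\ell Xy$ and $X\Rightarrow^*w$, the nonterminal $X$ determines the last $r$ letters of $v_0\ell$ and the last $r$ letters of $v_0\ell w$.

For each $X$ with an infinite language, fix two derivation trees with yields $w_X$ and $w_X'$ such that $\delta_X=|w_X'|-|w_X|>0$. Let $\delta$ be the largest $\delta_X$. Choose $H_0$ such that every tree of height at least $H_0$ has a root with an infinite language and has more nodes than all the fixed trees.

Let $V'$ consist of all words of $W$ that have a derivation tree of height at most
$$H_1=H_0+\nu\cdot2^{\delta|S|},$$
together with finitely many further words of $W$ that make the greatest common divisor of the lengths equal to $\gamma$.

**Reduction to a periodic word.** Let $Z$ be the ω-regular set of words $u$ such that $I$ recurs in $\beta(u,v')$ for no $v'\in V'^{\,\omega}$. All large multiples of $\gamma$ are lengths of words in $V'^*$. So membership in $Z$ is unaffected by adding or removing a prefix whose length is a multiple of $\gamma$.

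Suppose that $u\in Z$, but $I$ recurs in $\beta(u,v)$ for some $v\in V^\omega$. Apply (F2) to the syntactic semigroup of $Z$, cutting at multiples of $\gamma$. This gives $u=u_0u_1u_2\cdots$ with $(u_1\cdots u_m)^\omega\in Z$ for all $m\ge1$. Choose $m$ so large that $u_1\cdots u_m$ covers a sequence of whole $V$-factors of $v$ whose $\beta$-image has its product in $I$. Put $\hat u=(u_1\cdots u_m)^\omega$ and $\lambda=|u_1\cdots u_m|$. Since $I$ is an ideal:

- **(i)** some word of $W$, placed against $\hat u$ at a multiple of $\gamma$, has its product in $I$.

Moreover:

- **(ii)** no word of $V'^+$, placed against $\hat u$ at position $0$, has its product in $I$.

Otherwise that word could be repeated at infinitely many multiples of $\lambda$, contradicting $\hat u\in Z$.

**An invariant set of states.** A *state* is a pair $(k,a)\in\mathbb Z_\lambda\times S^1$, consisting of a position and a value. Letters $b\in\Sigma$ act on states by
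$$(k,a)\cdot b=\big(k+1,\ a\,\beta(\hat u(k),b)\big).$$
Consider the graph with edges $o\to o\cdot v'$ for $v'\in V'$. Let $O$ be a bottom strongly connected component reachable from $(0,1)$.

The positions occurring in $O$ are all the multiples of $\gamma$. By (ii), no value in $O$ belongs to $I$. All values in $O$ generate the same right ideal; let $R\subseteq S$ be the set of all generators of this right ideal. Right ideals can only shrink along a run, so a run that starts and ends with values in $R$ has all its values in $R$.

Call $w\in W$ *good* if $O\cdot w\subseteq O$. All words of $V'$ are good. We will show that all words of $W$ are good, which contradicts (i).

**Cancellation.** A state has *type* $\tau\in\Sigma^r$ if it equals $o\cdot\tau$ for some state $o$, and both states have values in $R$.

> **Claim.** If $o_1$ and $o_2$ have the same type and $o_1\cdot y=o_2\cdot y$ has its value in $R$, then $o_1=o_2$.

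The two states have the same position, so we can write $o_j=(k,a_j)\cdot\tau$ with $a_j\in R$. Let $\alpha\in S^r$ be the $\beta$-image of $\tau$ at position $k$. Take $\alpha_1$ and $e$ as in (F3), and put $b_j=a_j[\alpha_1]\in R$. Then $b_je=b_j$, and $b_1c=b_2c\in R$ for some $c\in S^1$.

Choose $c'\in S^1$ with $b_1cc'=b_1$, and put $s=ecc'e$. Then $b_1s=b_2s=b_1$. Absorption gives
$$b_2=b_2e\le b_2s^N=b_1 .$$
By symmetry $b_1\le b_2$. So $b_1=b_2$, and hence $o_1=o_2$. This proves the claim.

Every state of $O$ is reached from $O$ by a word ending in $v_0$. So if $\ell y$ is good, all states of $O\cdot\ell$ have as a type the last $r$ letters of $v_0\ell$. In particular, taking $\ell=\varepsilon$, the claim shows that $O\cdot w=O$ for every good $w$.

**All words are good.** Suppose not, and take a derivation tree with the fewest nodes whose yield is not good. Its height exceeds $H_1$. On a longest path, more than $2^{\delta|S|}$ nodes with subtrees of height at least $H_0$ therefore carry the same nonterminal $X$. For each such node $j$, write the yield as $\ell_jt_jy_j$, where $t_j$ is the yield of its subtree. Put $A_j=O\cdot\ell_j$.

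The words $\ell_jw_Xy_j$ and $\ell_jw_X'y_j$ have smaller trees, so they are good. Hence
$$A_j\cdot w_Xy_j=O=A_j\cdot w_X'y_j .$$
By the choice of the grammar, all states in the sets $A_j$ share a type. So do all states in the sets $A_j\cdot w_X$ and $A_j\cdot w_X'$. Cancelling $y_j$ gives
$$A_j\cdot w_X=A_j\cdot w_X'. \tag{2}$$

Suppose that $A_i$ and $A_j$ contain the same states at position $k$. Then $A_i\cdot w_X'$ and $A_j\cdot w_X'$ agree at position $k+|w_X'|$. By (2), so do $A_i\cdot w_X$ and $A_j\cdot w_X$. Cancelling $w_X$ shows that $A_i$ and $A_j$ agree at position $k+\delta_X$.

Thus each $A_j$ is determined by its states at the positions $0,\dots,\delta_X-1$. This leaves at most $2^{\delta|S|}$ possibilities, independently of $\lambda$. So $A_i=A_j$ for some node $i$ strictly above some node $j$.

The word $\ell_it_jy_i$ has a smaller tree and is therefore good. Hence $A_i\cdot t_jy_i=O=A_i\cdot w_Xy_i$. The states of $A_i\cdot t_j$ and $A_i\cdot w_X$ share a type, so cancelling $y_i$ gives $A_i\cdot t_j=A_i\cdot w_X$. Since $A_i=A_j$, we obtain
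$$O\cdot\ell_jt_jy_j=A_j\cdot t_jy_j=A_j\cdot w_Xy_j=O .$$
So the yield of the original tree is good, a contradiction. ∎
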